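\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{Prob}

\title{A Short Proof of the Optimal Bounds\\ for Johnson-Lindenstrauss Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnson and Lindenstrauss showed that a random linear map with $O(\epsilon^{-2}\log(1/\delta))$ rows can preserve the squared norm of any fixed vector to relative error $\epsilon$, except with probability $\delta$. Burr, Gao, and Knoll (2018) proved that the least possible number of rows is asymptotic to $4\epsilon^{-2}\log(1/\delta)$. We give a short, self-contained proof of their theorem, with explicit error terms. Both directions reduce to one number, the overlap of two Gaussian densities, which is bounded from above by a geometric mean and from below by Jensen's inequality.
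\end{abstract}

\section{Introduction}

The 1984 lemma of Johnson and Lindenstrauss \cite{JL} embeds any $N$ points of a Euclidean space into $O(\epsilon^{-2}\log N)$ dimensions, changing their distances by a relative error of at most $\epsilon$. It follows, by a union bound, from a statement about a single vector. For $0<\epsilon,\delta<\frac12$, call a probability distribution $\D$ on $\R^{k\times d}$ an \emph{$(\epsilon,\delta)$-JL distribution} if, for each fixed $x\in\R^d$, a random matrix $A\sim\D$ satisfies
\begin{equation}\label{eq:JL}
(1-\epsilon)\|x\|^2\le\|Ax\|^2\le(1+\epsilon)\|x\|^2
\end{equation}
with probability greater than $1-\delta$. Throughout, norms are Euclidean and logarithms are natural. Let $k_0(\epsilon,\delta)$ be the least $k$ for which such a distribution exists for every $d\ge1$.

The argument of \cite{JL} gives $k_0=O(\epsilon^{-2}\log(1/\delta))$. Matrices with independent Gaussian entries, as in Indyk and Motwani \cite{IM}, or with independent signs, as in Achlioptas \cite{Ach}, achieve the constant $4+o(1)$. Jayram and Woodruff \cite{JW} and Kane, Meka, and Nelson \cite{KMN} proved lower bounds of the same order. Burr, Gao, and Knoll \cite[Theorem 1.2]{BGK} then showed that $4$ is the right constant. Their result is the limit in the following theorem, which is the subject of this paper.

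\begin{theorem}\label{thm:main}
Let $0<\epsilon,\delta<\frac12$ and $L=\log(1/\delta)$. Then
\[
(1-\epsilon)\left(1-\frac1{\sqrt{2L}}\right)^2\cdot\frac{4L}{\epsilon^2}
\ \le\ k_0(\epsilon,\delta)\ \le\ \left\lceil\frac{4L}{\epsilon^2}\right\rceil.
\]
In particular, with no restriction on the relative sizes of $\epsilon$ and $\delta$,
\[
\lim_{\epsilon,\delta\to0}\ \frac{k_0(\epsilon,\delta)}{4\epsilon^{-2}\log(1/\delta)}=1.
\]
\end{theorem}

The proof in \cite{BGK}, following \cite{KMN}, applies $A$ to a uniform point of the sphere. It factors the surface measure to isolate a beta random variable, estimates the normalizing constant by Stirling's formula, and bounds each of the two tails from both sides. Skorski \cite{Sko} replaced the factorization by properties of the Dirichlet distribution, and expressed the optimal failure probability for each $d$ as a minimum of beta probabilities. To recover the constant $4$ from his formula, one still needs sharp estimates for beta tails, for which he refers to other work.

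Our proof bypasses both steps. It uses no measure on the sphere, no beta or chi-square density, and no form of Stirling's formula, and it never estimates the two tails separately. Their sum is the total error of a test between two Gaussian distributions, so it is at least the overlap of the two densities, and a correctly scaled Gaussian matrix attains this overlap exactly.

The ingredients have a history. Averaging over a random input is as in \cite{KMN,BGK}. Ganguly and Woodruff \cite{GW} used a test between two Gaussians of different variances to prove an $\Omega(\epsilon^{-2}\log(1/\delta))$ bound for sketching $\ell_p$ norms, $1\le p<2$, by way of the Hellinger distance. In our setting, the usual Hellinger inequality $\int\min(p,q)\ge\frac12(\int\sqrt{pq})^2$ would give the constant $2$ in place of $4$. The description of the best test by $\int\min(p,q)$ goes back to Neyman and Pearson and to Le Cam; see \cite[Chapter 2]{Tsy}. Our upper estimate for the overlap is the Bhattacharyya bound. Our lower estimate changes measure to the normalized geometric mean of the two densities, a standard device for error exponents \cite{Che,SGB}. The contribution here is to observe that the reduction to testing loses nothing in either direction, so that these classical tools give all of Theorem~\ref{thm:main}. None of the cited results is assumed.

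Section \ref{sec:threshold} states two lemmas on the overlap and deduces Theorem \ref{thm:main} from them. Sections \ref{sec:gaussian} and \ref{sec:overlap} prove the lemmas.

\section{The Threshold Dimension}\label{sec:threshold}

\subsection{The Overlap of Two Gaussian Distributions}

Let $g$ be a standard Gaussian vector in $\R^k$. For $|t|<1$, the vector $g/\sqrt{1+t}$ has density
\[
p_t(z)=\left(\frac{1+t}{2\pi}\right)^{k/2}e^{-(1+t)\|z\|^2/2}.
\]
For $0<\epsilon<1$, we write $J_\epsilon$ for the interval $(1-\epsilon,1+\epsilon]$ and define the \emph{overlap}
\[
\Delta_k(\epsilon)=\int_{\R^k}\min\{p_\epsilon(z),p_{-\epsilon}(z)\}\,dz.
\]
The first lemma says what this number measures, and the second says how large it is. Both hold for all $k\ge1$ and $0<\epsilon<1$.

\begin{lemma}\label{lem:test}
Every centered Gaussian vector $Y$ in $\R^k$, possibly degenerate, satisfies
\[
\Prob\left[\|Y\|^2\notin J_\epsilon\right]\ge\Delta_k(\epsilon).
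\]
There is a $\sigma=\sigma(k,\epsilon)>0$ such that equality holds for $Y=\sigma g$.
\end{lemma}

\begin{lemma}\label{lem:size}
The overlap satisfies
\[
\exp\left(-\frac{k\epsilon^2}{4(1-\epsilon)}-\epsilon\sqrt{\frac k2}\right)
\le\Delta_k(\epsilon)<\exp\left(-\frac{k\epsilon^2}4\right).
\]
\end{lemma}

\subsection{Upper Bound: A Gaussian JL Distribution}

\begin{theorem}\label{thm:upper}
If $\Delta_k(\epsilon)<\delta$, then $\R^{k\times d}$ carries an $(\epsilon,\delta)$-JL distribution for every $d$.
\end{theorem}

\begin{proof}
Let $A$ have independent $N(0,\sigma^2)$ entries, with $\sigma$ from Lemma \ref{lem:test}. By homogeneity, it suffices to consider a unit vector $x$. Then $Ax$ is distributed as $\sigma g$, so Inequality \eqref{eq:JL} fails with probability at most $\Delta_k(\epsilon)$.
\end{proof}

\subsection{Lower Bound for All JL Distributions}

For the converse, we make the input Gaussian instead of the matrix.

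\begin{theorem}\label{thm:lower}
If $\R^{k\times d}$ carries an $(\epsilon,\delta)$-JL distribution $\D$, then, for all $\eta>0$ with $\epsilon+2\eta<1$,
\[
\Delta_k(\epsilon+2\eta)\le\delta+\Delta_d(\eta).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:test}, there is a centered Gaussian vector $x$ in $\R^d$ with $\Prob[\|x\|^2\notin J_\eta]=\Delta_d(\eta)$. Draw $A\sim\D$ independently of $x$. If Inequality \eqref{eq:JL} holds and $\|x\|^2\in J_\eta$, then $\|Ax\|^2\in J_{\epsilon+2\eta}$. Conditionally on $x$, Inequality \eqref{eq:JL} fails with probability less than $\delta$, and so
\[
\Prob\left[\|Ax\|^2\notin J_{\epsilon+2\eta}\right]\le\delta+\Delta_d(\eta).
\]
Conditionally on $A$, the vector $Ax$ is a centered Gaussian vector in $\R^k$. By Lemma \ref{lem:test} again, the left side is at least $\Delta_k(\epsilon+2\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
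For $k=\lceil4L/\epsilon^2\rceil$, Lemma \ref{lem:size} gives $\Delta_k(\epsilon)<\delta$, so $k_0\le k$ by Theorem~\ref{thm:upper}.

For $k=k_0$, Theorem \ref{thm:lower} applies with every $d$. Since $\Delta_d(\eta)\to0$ as $d\to\infty$ by Lemma \ref{lem:size}, we get $\Delta_k(\epsilon+2\eta)\le\delta$. Inserting the lower bound of Lemma \ref{lem:size} and letting $\eta\to0$ gives
\[
L\le\frac{k\epsilon^2}{4(1-\epsilon)}+\epsilon\sqrt{\frac k2}
\le\frac12\left(\epsilon\sqrt{\frac{k}{2(1-\epsilon)}}+1\right)^2.
\]
As $2L>1$, this rearranges to $k\ge2(1-\epsilon)\epsilon^{-2}(\sqrt{2L}-1)^2$, which is the stated lower bound.
\end{proof}

The lower bound in \cite{BGK} already applies when $d$ is a large multiple of $\epsilon^{-2}L$. This refinement is not needed for Theorem \ref{thm:main}, but it follows from the same inequalities.

\begin{cor}
For each $0<c<4$ there is a $C$ such that, for all sufficiently small $\epsilon$ and $\delta$, no $(\epsilon,\delta)$-JL distribution on $\R^{k\times d}$ has $k\le c\epsilon^{-2}L$ and $d\ge C\epsilon^{-2}L$.
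\end{cor}

\begin{proof}
Choose $\theta>0$ with $c'=c(1+2\theta)^2<4$, and set $C=4/\theta^2$ and $\eta=\theta\epsilon$. Then $\Delta_d(\eta)<\delta$, so a JL distribution would give $\Delta_k(\epsilon+2\eta)\le2\delta$ by Theorem \ref{thm:lower}. Lemma \ref{lem:size} would then imply
\[
L-\log2\le\frac{c'L}{4(1-(1+2\theta)\epsilon)}+\sqrt{\frac{c'L}2},
\]
which is false when $\epsilon$ is small and $L$ is large.
\end{proof}

\section{Norms of Gaussian Vectors}\label{sec:gaussian}

\begin{proof}[Proof of Lemma \ref{lem:test}]
The vector $Y$ is distributed as $Bg$, where the $k\times k$ matrix $B$ is the positive semidefinite square root of its covariance matrix. Let $S=\{z\in\R^k:\|Bz\|\le1\}$. Then $\|Bg\|^2\le1+t$ exactly when $g/\sqrt{1+t}\in S$. Taking $t=-\epsilon$ and $t=\epsilon$, we find
\[
\Prob\left[\|Y\|^2\notin J_\epsilon\right]
=\int_S p_{-\epsilon}+\int_{\R^k\setminus S}p_\epsilon
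\ \ge\ \int_{\R^k}\min\{p_\epsilon,p_{-\epsilon}\}.
\]
Equality holds if $S=\{z:p_{-\epsilon}(z)\le p_\epsilon(z)\}$. By the formula for $p_t$, this set is the ball
\[
\|z\|^2\le r^2,\qquad\text{where}\quad r=\left(\frac k{2\epsilon}\log\frac{1+\epsilon}{1-\epsilon}\right)^{1/2}.
\]
Hence equality holds for $B=\sigma I$ with $\sigma=1/r$.
\end{proof}

\section{Explicit Overlap Bounds}\label{sec:overlap}

\begin{proof}[Proof of Lemma \ref{lem:size}]
A minimum is at most a geometric mean, and $\sqrt{p_\epsilon p_{-\epsilon}}=(1-\epsilon^2)^{k/4}p_0$. Integrating gives
\[
\Delta_k(\epsilon)\le(1-\epsilon^2)^{k/4}<e^{-k\epsilon^2/4}.
\]

For the lower bound, let $t=\pm\epsilon$. Then $t-\log(1+t)=\int_0^t\frac{s}{1+s}\,ds\le\frac{\epsilon^2}{2(1-\epsilon)}$, and therefore
\[
\log\frac{p_t(z)}{p_0(z)}
=-\frac k2\bigl(t-\log(1+t)\bigr)-\frac t2\bigl(\|z\|^2-k\bigr)
\ge-\frac{k\epsilon^2}{4(1-\epsilon)}-\frac\epsilon2\,\bigl|\|z\|^2-k\bigr|.
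\]
The right side is the same for both signs of $t$. Since $g$ has density $p_0$, Jensen's inequality gives
\[
\log\Delta_k(\epsilon)
=\log\E\left[\min_{t=\pm\epsilon}\frac{p_t(g)}{p_0(g)}\right]
\ge-\frac{k\epsilon^2}{4(1-\epsilon)}-\frac\epsilon2\,\E\bigl|\|g\|^2-k\bigr|.
\]
Finally, $\|g\|^2$ has mean $k$ and variance $2k$, so the last expectation is at most $\sqrt{2k}$.
\end{proof}

With both lemmas established, the proof of Theorem \ref{thm:main} is complete.

\end{document}
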